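\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper, hmargin=3cm, vmargin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\la}{\lambda}
\newcommand{\bT}{\mathbb T}
\newcommand{\bP}{\mathbb P}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{The Szeg\H{o} minimum problem for measures\\ with deep zeroes: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borichev, Kononova and Sodin showed that, for measures on the unit circle with
sufficiently regular deep zeroes, the decay of the Szeg\H{o} minimum is governed by a
truncated logarithmic integral. We derive all four of their theorems from two explicit
inequalities with short elementary proofs. For a symmetric monotone zero at one point,
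their regularity assumptions turn out to be unnecessary.
\end{abstract}

\section{Introduction}

Let $\rho$ be a finite positive measure on the unit circle $\bT$, and let $\rho'$ be its
density with respect to the normalized Lebesgue measure $m$. The Szeg\H{o} minimum is
\[
e_n(\rho)=\min\bigl\{\|P\|_{L^2(\rho)}\colon P \text{ is a monic polynomial of degree } n\bigr\}.
\]
By Szeg\H{o}'s theorem \cite[Section~3.1]{GS}, it tends to zero exactly when
$\int_\bT\log\rho'\dd m=-\infty$. This note is about the speed of that convergence.

Precise asymptotics are known for special densities, see Rosenblatt~\cite{Ros} and
Babayan, Ginovyan and Taqqu~\cite{BGT}. General estimates on the logarithmic scale were
obtained by Borichev, Kononova and Sodin~\cite{BKS}, following Borichev, Sodin and
Weiss~\cite{BSW}. They compare $\rho$ with a weight $e^{-H}$, $H\ge0$, and
$|\log e_n(\rho)|$ with the integral of $\min(H,A)$ for a suitable level $A=A(n)$.
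In their model case the density is $e^{-h(|\theta|)}$, where $h$ is continuous,
decreasing and not integrable on $(0,\frac12]$. Under either of two regularity conditions
on $h$, they prove \cite[Theorem~14]{BKS} that
\begin{equation}\label{eq:main}
|\log e_n(\rho)|\simeq\int_0^{1/2}\min(h(\theta),A)\dd\theta,
\qquad\text{where } nh^{-1}(A)=A.
\end{equation}

Three general bounds for $e_n$ are established in \cite{BKS}, each by its own method. The
lower bound (Theorem~2 there) rests on an $L^2$ Remez inequality quoted from
Nazarov~\cite{Naz}. The first upper bound (Theorem~4) truncates the Taylor series of an
outer function and requires long pointwise estimates of Poisson integrals. The second one
(Theorem~9) uses Chebyshev polynomials of an arc. Related ideas were applied to
Bernstein's approximation problem by Kononova~\cite{Kon}. Recently Gubkin~\cite{Gub}
carried the results of \cite{BKS} over to the real line. He also uses an inequality of
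Nazarov and two separate constructions, and his analogue of \eqref{eq:main} has the same
regularity conditions.

We reprove all three bounds (Corollaries~\ref{cor:LB}, \ref{cor:sub} and~\ref{cor:arc}),
and we prove \eqref{eq:main} without the regularity conditions (Theorem~\ref{thm:zero}).

The main point is that one construction gives every upper bound. The Poisson kernel has
positive tails, which carry large values of $H$ to places where $H$ is small. We use
instead a polynomial kernel whose tails are \emph{negative}, so no pointwise estimate of
their contribution is needed. Convolution with it produces a trigonometric polynomial
$u\le H$ with a large mean, and we test the minimum problem with a power of $1+u/A$.
For the lower bound, no Remez inequality is needed: it is enough to evaluate one Poisson
majorant at two points.

The ingredients have a history. The truncation of $H$, the choice of $A$, and the
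splitting of the circle along $\{H>A\}$ come from \cite{BSW,BKS}. Combining a Poisson
majorant with Bernstein's growth estimate is the idea of the harmonic measure proof of the
Logvinenko--Sereda theorem, see~\cite{HJ}. Kernels with positive mean and negative tails
are familiar from Ingham's inequality \cite{Ing,BKL} and from the Beurling--Selberg
minorants~\cite{Vaa}. Raising a polynomial of low degree to a high power is the standard
way to treat measures with a gap, as in~\cite{BSW}.

We write $X\lesssim Y$, or $Y\gtrsim X$, if $X\le CY$ with $C$ independent of $n$, and
$X\simeq Y$ if $X\lesssim Y\lesssim X$. As in \cite{BKS}, estimates of this form for
$|\log e_n(\rho)|$ are meant for large $n$ and under the normalization
$e_n(\rho)<\frac12$. Theorems~\ref{thm:LB}, \ref{thm:UB} and~\ref{thm:zero} have explicit
constants and do not use this convention.

\section{Preliminaries}

We identify $t=e^{2\pi{\rm i}\theta}\in\bT$ with $\theta\in\mathbb R/\mathbb Z$, and write
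$|\theta|\in[0,\frac12]$ for the distance from $\theta$ to $0$. Throughout,
$H\colon\bT\to[0,+\infty]$ is a Borel function with $\int_\bT H\dd m=\infty$. For $A>0$
we set $H_A=\min(H,A)$ and $\la_H(A)=m\{H>A\}$, so that
\[
A\la_H(A)\le\int_\bT H_A\dd m=\int_0^A\la_H(a)\dd a.
\]
We will use three textbook facts.

\subsection{}
The map $P(z)\mapsto z^n\overline{P(1/\bar z)}$ preserves $|P|$ on $\bT$. Hence
\begin{equation}\label{eq:def}
e_n(\rho)^2=\min\Bigl\{|P(0)|^{-2}\int_\bT|P|^2\dd\rho\colon\ \deg P\le n,\ P(0)\ne0\Bigr\}.
\end{equation}

\subsection{}
If $\deg P\le n$ and $0<r<1$, the maximum principle for $z^{-n}P(z)$ in
$\{|z|\ge r\}\cup\{\infty\}$ gives Bernstein's estimate
\begin{equation}\label{eq:growth}
\max_{|z|=1}|P(z)|\le r^{-n}\max_{|z|=r}|P(z)|.
\end{equation}

\subsection{}
By the Fej\'er--Riesz theorem \cite[Section~1.12]{GS}, a strictly positive trigonometric
polynomial $T$ of degree at most $n$ equals $|P|^2$ on $\bT$, where $P$ is an algebraic
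polynomial of degree at most $n$ with no zeroes in the closed unit disk. Then
$\log|P(0)|^2=\int_\bT\log T\dd m$, and \eqref{eq:def} yields
\begin{equation}\label{eq:test}
e_n(\rho)^2\le\exp\Bigl(-\int_\bT\log T\dd m\Bigr)\int_\bT T\dd\rho.
\end{equation}

\section{The lower bound for $e_n$ via subharmonicity}

\begin{theorem}\label{thm:LB}
Let ${\rm d}\rho\ge e^{-H}\dd m$. If $A>0$ and $0<\la<1$ satisfy $\la_H(A)\le\la$, then,
for every $n\ge1$,
\[
2\log\frac1{e_n(\rho)}\le\int_\bT H_A\dd m+\frac{2A\la+16n\la^2+3}{(1-\la)^2}\,.
\]
\end{theorem}

\begin{corollary}[{\cite[Theorem~2]{BKS}}]\label{cor:LB}
Let ${\rm d}\rho\ge e^{-H}\dd m$, where $e^{-H}\dd m$ is not the zero measure, and let
$n\la_H(A)=A$. Then
\[
|\log e_n(\rho)|\lesssim\int_\bT H_A\dd m.
\]
\end{corollary}

Indeed, take $\la=\la_H(A)$, so that $n\la^2=A\la\le\int_\bT H_A\dd m$. Since $\la_H$ never
vanishes, $A\to\infty$ as $n\to\infty$. Hence $\int_\bT H_A\dd m\to\infty$ and
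$1-\la\to m\{H<\infty\}>0$, and the corollary follows.

The resulting constant is numerical if $H<\infty$ a.e. Otherwise it depends only on
$m\{H<\infty\}$, and this dependence cannot be avoided. For if $H=0$ on
$\{|\theta|\le\varepsilon\}$ and $H=\infty$ elsewhere, then the polynomial $(t-1)^n$ gives
$e_n(e^{-H}m)\le(2\pi\varepsilon)^n$, whereas $\int_\bT H_A\dd m\le A\le n$.

\subsection{Proof of Theorem~\ref{thm:LB}}

Let $P$ be extremal in \eqref{eq:def}. Since $H$ is finite on a set of positive measure,
we may normalize $P$ by $\int_\bT|P|^2\dd\rho=1$. Put
\[
v=\log|P|^2,\qquad M=\max_\bT v,\qquad f=|P|^2e^{-H}.
\]
Then $v(0)=2\log(1/e_n(\rho))$ and $\int_\bT f\dd m\le1$. As $v(0)\le M$, we may assume
that $M>0$. Where $H\le A$ we have $v=H+\log f\le H_A+f$. So, everywhere on $\bT$,
\[
v\le H_A+f+M\mathbf 1_{\{H>A\}}.
\]
The function $v$ is subharmonic, and the Poisson kernel $\bP_z$ is positive, has mean $1$,
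and does not exceed $(1+|z|)/(1-|z|)$. Therefore
\begin{equation}\label{eq:majorant}
v(z)\le\int_\bT H_A\,\bP_z\dd m+\frac{1+|z|}{1-|z|}\,(1+\la M),\qquad |z|<1.
\end{equation}

Let $r=(1-\la)/(1+3\la)$. Then
\[
\frac{1+r}{1-r}=\frac{1+\la}{2\la}\le\frac1\la,
\qquad \log\frac1r\le\frac1r-1=\frac{4\la}{1-\la}.
\]
From \eqref{eq:growth} and \eqref{eq:majorant} we get
\[
M\le2n\log\frac1r+\max_{|z|=r}v(z)
\le\frac{8n\la}{1-\la}+A+\frac1\la+\frac{1+\la}2\,M.
\]
Moving the last term to the left gives
\[
\la M\le\frac{2A\la+16n\la^2+2}{(1-\la)^2}.
\]
It remains to substitute this into \eqref{eq:majorant} with $z=0$. \hfill$\Box$

\section{The upper bound for $e_n$ via a kernel with negative tails}

The next theorem assumes no regularity of $H$. It applies to any function $g$ that stays
below $H$ under small rotations.

\begin{theorem}\label{thm:UB}
Let $0<A\le n$, and let $g\colon\bT\to[0,A]$ be a measurable function such that
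\begin{equation}\label{eq:g}
g(\theta)\le H(\tau)\qquad\text{whenever}\quad|\theta-\tau|\le\frac A{4n}\,.
\end{equation}
Then
\[
e_n(\rho)^2\le2\exp\Bigl(-\frac1{50}\int_\bT g\dd m\Bigr)\int_\bT e^H\dd\rho.
\]
\end{theorem}

If $B=\int_\bT e^H\dd\rho$ is finite, this reads
$\int_\bT g\dd m\le100\log(1/e_n(\rho))+50\log(2B)$, whence
\begin{equation}\label{eq:UB}
|\log e_n(\rho)|\gtrsim\int_\bT g\dd m.
\end{equation}
The constant in \eqref{eq:UB} is numerical as soon as $e_n(\rho)\le1/(2B)$.

\subsection{The kernel}

We write $K^\pm=\max(\pm K,0)$.

\begin{lemma}\label{lem:K}
For each integer $N\ge1$ there is a real trigonometric polynomial $K$ of degree less than
$2N$ such that $K(\theta)\le0$ for $|\theta|\ge1/N$, and
\[
\int_\bT K^+\dd m\le1,\qquad\int_\bT K\dd m\ge\frac45,\qquad\int_\bT K^-\dd m\le\frac15.
\]
\end{lemma}

\subsubsection{Proof of Lemma~\ref{lem:K}}

Let $Q(t)=\sum_{|j|<N}(N-|j|)t^j$, and put
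\[
K(t)=\Bigl(1-\frac{N^2}{16}\,|1-t|^2\Bigr)\frac{|Q(t)|^2}{\|Q\|^2},
\]
the norm being that of $L^2(m)$. The degree of $K$ is $2N-1$. The sign condition holds
because $|1-t|=2\sin\pi|\theta|\ge4|\theta|$, and the first inequality holds because
$K^+\le|Q|^2/\|Q\|^2$. The product $(1-t)Q$ has $2N$ non-zero coefficients, each equal to
$\pm1$. By Parseval's identity,
\[
\|(1-t)Q\|^2=2N,\qquad\|Q\|^2=\tfrac13(2N^3+N)\ge\tfrac23N^3.
\]
Thus $\int_\bT K\dd m\ge1-\frac3{16}>\frac45$. The third inequality follows from the first
two. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:UB}}

Let $N=\lceil4n/A\rceil$ and $k=\lfloor A/10\rfloor$. With $K$ from the lemma, put
\[
u=g*K,\qquad T=\Bigl(1+\frac uA\Bigr)^k.
\]
Since $N\le5n/A$, the trigonometric polynomial $T$ has degree at most $2Nk\le n$.

The function $K^+$ vanishes for $|\theta|\ge A/(4n)$ and has mean at most $1$. So
\eqref{eq:g} and the bounds $0\le g\le A$ give, at every point of $\bT$,
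\[
-\frac A5\le-g*K^-\le u\le g*K^+\le\min(H,A).
\]
In particular,
\begin{equation}\label{eq:T1}
0<T\le e^{ku/A}\le e^H.
\end{equation}

By the lemma, $\int_\bT u\dd m\ge\frac45\int_\bT g\dd m$ and
$\int_\bT|u|\dd m\le\frac65\int_\bT g\dd m$. For $-\frac15\le x\le1$ we have
$\log(1+x)\ge x/(1+x)\ge x-\frac12|x|$. Taking $x=u/A$, we obtain
\begin{equation}\label{eq:T2}
\int_\bT\log T\dd m\ge\frac kA\int_\bT\Bigl(u-\frac{|u|}2\Bigr)\dd m
\ge\frac k{5A}\int_\bT g\dd m\ge\frac1{50}\int_\bT g\dd m-\frac15,
\end{equation}
where the last step uses $k\ge A/10-1$ and $g\le A$. Since $e^{1/5}<2$, the theorem follows
from \eqref{eq:test}, \eqref{eq:T1} and~\eqref{eq:T2}. \hfill$\Box$

\section{Examples}

Each of the remaining theorems of \cite{BKS} corresponds to a choice of $g$.

\subsection{Two corollaries}

Let $\phi\colon[0,\frac12]\to(0,+\infty]$ be continuous and decreasing, with
$\phi(0)=\infty$. In the terminology of \cite[Section~4]{BKS}, $H$ is \emph{subordinated}
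to $\phi$ if $H=\phi\circ d$, where $d\colon\bT\to[0,\frac12]$ satisfies
$|d(\theta)-d(\tau)|\le|\theta-\tau|$.

\begin{corollary}\label{cor:sub}
Let $\int_\bT e^H\dd\rho<\infty$, and let $H$ be subordinated to $\phi$. Assume that, for
some constants $D,L\ge1$, the function $\phi$ and the levels $A=A(n)\in(0,n/2]$ satisfy
\[
\phi(s/2)\le D\phi(s)\quad(0\le s\le\tfrac12),\qquad A\le L\phi(A/n).
\]
Then
\[
|\log e_n(\rho)|\gtrsim\frac1{DL}\int_\bT H_A\dd m.
\]
\end{corollary}

Indeed, if $|\theta-\tau|\le A/n$, then $d(\tau)/2\le\max(d(\theta),A/n)$, and so
\[
DH(\tau)\ge\phi\bigl(d(\tau)/2\bigr)\ge\min\bigl(H(\theta),\phi(A/n)\bigr)\ge H_A(\theta)/L.
\]
Thus \eqref{eq:UB} applies to $g=H_A/(DL)$.

Corollary~\ref{cor:sub} contains both cases of \cite[Theorem~4]{BKS}. In the first case,
$s\phi(s)$ is non-decreasing and $n\phi^{-1}(A)=A$, so we can take $D=2$ and $L=1$. The
further assumption $\phi(s)\ge c\log(1/s)$ made there is not needed. In the second case, the
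doubling condition is assumed, $\phi(s)\ge c/s$ with some $c>0$, and $A=\sqrt n$. Then
$\phi(A/n)\ge cA$ for $n\ge4$, so we can take $L=\max(1,1/c)$.

\begin{corollary}[{\cite[Theorem~9]{BKS}}]\label{cor:arc}
Let $H$ be lower semicontinuous, with $\int_\bT e^H\dd\rho<\infty$. Let $\la_H^*(a)$ be the
largest $m$-measure of an open arc on which $H>a$, and let $n\la_H^*(A)=A$. Then
\[
|\log e_n(\rho)|\gtrsim A\la_H^*(A).
\]
\end{corollary}

Here $H>A$ on an open arc of measure $A/n$. Let $g=A$ on the open middle half of that arc,
and $g=0$ elsewhere. Then \eqref{eq:g} holds and $\int_\bT g\dd m=\frac12A\la_H^*(A)$, so
\eqref{eq:UB} gives the result.

\subsection{A single deep zero}

We conclude with \eqref{eq:main}.

\begin{theorem}\label{thm:zero}
Let $h\colon(0,\frac12]\to[0,+\infty)$ be continuous, non-increasing and not integrable,
and let ${\rm d}\rho=e^{-h(|\theta|)}\dd m$. Given a positive integer $n\ge4h(\frac14)$, let
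$\delta\in(0,\frac14]$ be the unique root of $h(\delta)=n\delta$, and put
\[
A=n\delta,\qquad I=\int_0^{1/2}\min(h(\theta),A)\dd\theta.
\]
Then
\[
\frac I{100}-1\le\log\frac1{e_n(\rho)}\le137\,I+6.
\]
\end{theorem}

For strictly decreasing $h$, this $A$ is the solution of $nh^{-1}(A)=A$. As $n\to\infty$,
we have $\delta\to0$, $A\to\infty$ and $I\to\infty$. So \eqref{eq:main} holds for large $n$
with numerical constants.

In \cite[Theorem~14]{BKS} it is assumed in addition that either $\theta^2h(\theta)$ is
non-decreasing and $|\log\theta|=O(h(\theta))$ as $\theta\to0$, or
$\limsup_{a\to\infty}h^{-1}(a)/h^{-1}(2a)<2$. Both alternatives fail, for example, if $h$
is proportional alternately to $\theta^{-1}$ and to $\theta^{-3}$ on the intervals
$[4^{-j-1},4^{-j}]$.

\subsubsection{Proof of Theorem~\ref{thm:zero}}

Put $H(\theta)=h(|\theta|)$ and $H(0)=\infty$. Since $h\ge A$ on $(0,\delta]$ and $h\le A$
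on $[\delta,\frac12]$, we have
\[
n\delta^2=A\delta\le I,\qquad\la_H(A)\le2\delta\le\tfrac12,\qquad\int_\bT H_A\dd m=2I.
\]
Theorem~\ref{thm:LB} with $\la=2\delta$ gives
\[
2\log\frac1{e_n(\rho)}\le2I+4(4A\delta+64n\delta^2+3)\le274\,I+12.
\]

For the other direction, let $g(\theta)=\min\bigl(h(|\theta|+\delta/4),A\bigr)$ when
$|\theta|+\delta/4\le\frac12$, and $g(\theta)=0$ otherwise. Condition \eqref{eq:g} holds
because $h$ is non-increasing and $A/(4n)=\delta/4$. Moreover,
\[
\int_\bT g\dd m=2\Bigl(I-\frac{A\delta}4\Bigr)\ge I,\qquad\int_\bT e^H\dd\rho=1.
\]
By Theorem~\ref{thm:UB}, $2\log(1/e_n(\rho))\ge I/50-\log2$. \hfill$\Box$

\end{document}
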